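# Quantum Big Bounce in Wheeler-DeWitt scattering theory: A universal bound and exact amplitudes for ekpyrotic potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the relativistic scattering of the closed and of the flat isotropic Universe off a transient non-positive scalar field potential of arbitrary depth and shape, with the field as the clock. We prove that the probability of passing from contraction to expansion is at most $C^2\exp(-\mathcal V|\dot a/a|/4G\hbar)$, where $\mathcal V|\dot a/a|$ is the smallest incoming value of the volume times the contraction rate. Here $C=1$ in the flat case and $C<13$ in the closed one, independently of the potential and of the regulators. For the Dirac delta potential, we obtain the flat amplitudes in closed form. We also show that, in both geometries and at any nonzero coupling, the supremum of its bounce probability is exactly $1/2$. Finally, we derive the semiclassical limit of the wave packet probabilities that Lo Franco and Montani computed numerically. Their sum is independent of the coupling, so it measures an overlap of states rather than a transition.

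## Introduction

Whether the Wheeler-DeWitt (WDW) equation [1] can turn a collapse into an expansion is an old question in quantum cosmology. For the flat Universe with a free scalar field, a consistent-histories analysis finds that it cannot [2], in contrast with Loop Quantum Cosmology [3]. Since the WDW equation has the form of a Klein-Gordon (KG) equation [4], the question can also be posed as a scattering problem: a contracting state meets a potential, and one asks how likely it is to emerge expanding. This program was developed in [5–7] (for backscattering with the scale factor as the clock see [8], and for the reflection time of the closed Universe see [9]).

The closest work is that of Lo Franco and Montani [10]. They considered the closed Universe with an ekpyrotic potential [11] idealized as a Dirac delta in the scalar clock. They identified a Frequency Sign Preserving (FSP) and a Frequency Sign Reversing (FSR) channel, and solved the resulting integral equation numerically. For delocalized packets of large energy they reported total bounce probabilities up to $0.42$. They later solved a Bianchi I model with the volume as the clock and a prescribed $\mathrm{sech}^2$ energy density [12]. There the bounce is exponentially suppressed at high energy, at a rate that depends on the width of the profile and vanishes in the delta limit. These results concern particular profiles and leave open what a general ekpyrotic potential can do.

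In the present study we answer this question in the framework of [10]. We first separate contraction from expansion by orthogonal projectors. We then prove an inequality for the non-perturbative S-matrix that holds for every non-positive potential of bounded support, and bounds the bounce at a rate independent of its depth and width. For the delta potential, we solve the flat model and find the optimal bounce probability in both geometries. Lastly, we obtain the probabilities of [10] analytically in the semiclassical limit, which leads us to revise their interpretation. Our main tools are a complex translation of the Combes-Thomas type [13] and an inequality of Kato [14]. The Gamma function multiplier used in the flat solution follows an idea from the theory of self-similar semigroups [15].

## The isotropic minisuperspace

We use the variables of [10], with $G=\hbar=1$, logarithmic scale factor $\alpha=\log a$ and rescaled scalar field $\phi$. The WDW equation is

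$$
\left[\partial_\phi^2+H+W(\phi)\,e^{6\alpha}\right]\Psi=0,\qquad H=p^2+\kappa e^{4\alpha},\qquad p=-i\partial_\alpha . \tag{1}
$$

The closed model has $\kappa=4\Lambda^2$ with $\Lambda=3\pi/4$, and the flat model has $\kappa=0$. The function $W$ is minus the scalar potential. We assume that $W\ge0$, that it vanishes outside an interval $\phi_-<\phi<\phi_+$, and that it is an integrable function plus finitely many Dirac deltas. The model of [10] is $W=g\,\delta(\phi)$, with $g=6\pi^3\eta$ and $\phi_\pm\to0^\pm$.

Let $B=\sqrt H$. We split the frequencies by writing

$$
\Psi=B^{-1/2}(\psi_++\psi_-),\qquad \partial_\phi\Psi=iB^{1/2}(\psi_+-\psi_-). \tag{2}
$$

The $\psi_\pm\in L^2(\mathbb R,d\alpha)$ are the Newton-Wigner wave functions [16], and the KG norm is proportional to $\|\psi_+\|^2-\|\psi_-\|^2$. In the closed model, the normalized eigenfunctions of $B$ are

$$
e_\omega(\alpha)=\frac1\pi\sqrt{\omega\sinh(\pi\omega/2)}\;K_{i\omega/2}(\Lambda e^{2\alpha}),\qquad\omega>0 . \tag{3}
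$$

The wave packet weight of [10] is $A(\omega)=\langle e_\omega,\psi\rangle$.

## Contracting and expanding states

Classically $p=-(3/4\pi)\,\mathcal V\dot a/a$, where $\mathcal V=2\pi^2a^3$ is the volume (a fiducial one in the flat case). The Universe therefore contracts when $p>0$ and expands when $p<0$. This holds in both frequency sectors, once negative frequencies are propagated backward in $\phi$. We denote the two spectral projectors of $p$ by $\Pi_C$ and $\Pi_E$. They do not commute with the curvature term, so they must be applied on definite slices. We choose the edges $\phi_\pm$ of the interaction region.

Reference [10] uses a different criterion, based on the packets

$$
A_{\Omega,\Phi}(\omega)\propto\exp\left[-\frac{\log^2(\omega/\Omega)}{2\sigma^2}-i\omega\Phi\right], \tag{4}
$$

whose volume is semiclassically maximal at $\phi=\Phi$. A packet with $\Phi<0$ is called contracting, and one with $\Phi>0$ expanding. These two families are not orthogonal. We compute the probabilities given by both criteria.

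## Scattering with an ekpyrotic potential

We impose the Feynman conditions $\psi_+(\phi_-)=\psi$ and $\psi_-(\phi_+)=0$. The FSP and FSR outgoing states are then $\mathcal T\psi=\psi_+(\phi_+)$ and $\mathcal R\psi=\psi_-(\phi_-)$. Since both $e^{6\alpha}$ and $B^{-1}$ are unbounded, we introduce two regulators,

$$
e^{6\alpha}\to F(\alpha)=\frac{e^{6\alpha}}{1+\epsilon e^{6\alpha}},\qquad H\to H+m^2 . \tag{5}
$$

For all $\epsilon,m>0$, the problem has a unique solution and a unitary S-matrix (Appendix A). Our main result, proved in Appendix B, is the following.

*For every admissible $W$, all $\epsilon,m>0$, and every $\psi$ for which the right-hand side is finite,*

$$
\|e^{-\pi p/6}\,\mathcal T\psi\|^2+\|e^{-\pi p/6}\,\mathcal R\psi\|^2\le C^2\,\|e^{-\pi p/6}\psi\|^2 . \tag{6}
$$

*The constant is $C=1$ in the flat model and $C=(2+\sqrt2)(2+\sqrt3)<13$ in the closed one. The same inequality holds for every weak limit of these S-matrices.*

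The reason is simple. A shift $\alpha\to\alpha+i\theta$ with $0<\theta<\pi/6$ makes both potential terms in Eq. (1) absorptive, so they can only reduce the outgoing flux. The same shift is implemented by the operator $e^{-\theta p}$.

By Markov's inequality, a normalized state supported on $p\ge p_1$ leaves with $p\le p_2$ with total probability

$$
P(p_1\to p_2)\le C^2\,e^{-\pi(p_1-p_2)/3}. \tag{7}
$$

The standard ekpyrotic profile $W=e^{\lambda\phi}$, $\lambda>6$, gives equality in the flat version of this estimate. It has unbounded support, so it lies outside our class, but its exact solutions are known (see, e.g., [17]). A mode of momentum $p_1$ is reflected to $p_2=p_1(\lambda-6)/(\lambda+6)$ with probability exactly $e^{-\pi(p_1-p_2)/3}$ (Appendix C).

For $W=g\,\delta(\phi)$, the regulators can be removed in the strong sense (Appendix D), and

$$
\mathcal T=\frac1{1-iU},\qquad\mathcal R=\frac{iU}{1-iU},\qquad U=\frac g2\,B^{-1/2}e^{6\alpha}B^{-1/2}, \tag{8}
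$$

where $U\ge0$ is self-adjoint. In the closed model, this is the operator form of the integral equation of [10]. In the flat model, $U$ can be diagonalized. With $e^y=(g/12)e^{6\alpha}$, we find

$$
U=Z\,e^{y}Z^*,\qquad Z(p)=\exp\left[\frac{i\pi}4\,\mathrm{sgn}\,p-i\arg\Gamma\!\left(1+\frac{ip}6\right)\right]. \tag{9}
$$

The exact amplitudes are then

$$
\mathcal R_{p',p}=\frac i{12}\,Z(p')Z(p)^*\left(\frac g{12}\right)^{i(p'-p)/6}\frac{e^{\pi(p'-p)/12}}{\sinh[\pi(p'-p-i0)/6]},\qquad\mathcal T=1+\mathcal R . \tag{10}
$$

Notice that the coupling enters only through a phase.

This solution shows that the flat inequality (6) is optimal within our class. For $0\le\theta<\pi/4$, conjugation by $e^{-\theta p}$ shifts $y$ by $6i\theta$ without crossing a pole. Hence

$$
\|e^{-\theta p}\mathcal T\psi\|^2+\|e^{-\theta p}\mathcal R\psi\|^2=\int d\alpha\,\frac{(1+e^{2y})\,|Z^*e^{-\theta p}\psi|^2}{1+e^{2y}+2e^y\sin6\theta}. \tag{11}
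$$

At $\theta=\pi/6$, Eq. (6) is an equality for every state. For $\pi/6<\theta<\pi/4$, its analogue with $C=1$ is false.

## The Big Bounce transition

For a normalized contracting state $\psi=\Pi_C\psi$, we define the bounce probability by $P_B=\|\Pi_E\mathcal T\psi\|^2+\|\Pi_E\mathcal R\psi\|^2$. Equation (6) gives

$$
P_B\le C^2\int_0^\infty dp\;e^{-\pi p/3}\,|\hat\psi(p)|^2 , \tag{12}
$$

where $\hat\psi$ is the Fourier transform. Restoring units, the exponent is $\pi p/3\hbar=\mathcal V|\dot a/a|/4G\hbar$. For example, the classical trajectory with $\Omega=20$ and $\Phi=-1$ has $p=20\tanh2\approx19.3$ at $\phi=0$. No admissible potential makes a closed Universe with $p\ge19$ bounce with probability above $4\times10^{-7}$.

At small $p$, the bounce does occur. For the delta potential, $\mathcal T-\mathcal R=1$, while $\mathcal T+\mathcal R$ is unitary. On a contracting state we thus have

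$$
\Pi_E\mathcal T\psi=\Pi_E\mathcal R\psi=\tfrac12\,\Pi_E(\mathcal T+\mathcal R)\psi .
$$

The FSP and FSR bounces are equally likely, and $P_B\le1/2$. We prove in Appendix D that this ceiling is optimal:

$$
\sup_{\psi=\Pi_C\psi,\ \|\psi\|=1}P_B=\frac12\qquad\text{for every }\eta>0,\text{ in both geometries.} \tag{13}
$$

The supremum is approached by states with $p\ll1$, spread over many e-folds of the scale factor. In the flat model, Eq. (10) also gives the exact decay for states supported on $p\ge p_1\gg1$,

$$
\sup P_B=\frac2{9\pi^2}\,e^{-\pi p_1/2}\left[1+O(e^{-\pi p_1/3})\right]. \tag{14}
$$

We now turn to the quantities $\mathcal P_B^{(\mathcal T)}$ and $\mathcal P_B^{(\mathcal R)}$ of [10]. They are obtained by projecting the outgoing states on the packets (4) and integrating over $\Phi'>0$. Fix $\Phi$ and $w=\sigma\Omega$, and let $\Omega\to\infty$. We show in Appendix E that, uniformly in $\eta\ge0$,

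$$
\mathcal P_B^{(\mathcal T)}=\int\frac{\rho(s)\,ds}{1+\gamma(s)^2}+o(1),\qquad
\mathcal P_B^{(\mathcal R)}=\int\frac{\gamma(s)^2\rho(s)\,ds}{1+\gamma(s)^2}+o(1), \tag{15}
$$

where

$$
\gamma(s)=\frac89\,\eta\,\Omega^2\,\mathrm{sech}^3(2s),\qquad\rho(s)=\frac w{2\sqrt\pi}\,e^{-w^2(s-\Phi)^2}\,\mathrm{erfc}(-ws).
$$

Here $s$ is the instant of maximal volume. In this limit, the potential distributes each value of $s$ between the two channels without changing it. The sum is

$$
\mathcal P_B^{(\mathcal T)}+\mathcal P_B^{(\mathcal R)}=\frac12\,\mathrm{erfc}\!\left(-\frac{\sigma\Omega\Phi}{\sqrt2}\right)+o(1), \tag{16}
$$

which is the value found with no potential at all. It is the overlap of the incoming packet with the packets labeled as expanding. For the same packets, the transition probability from $\Pi_C$ to $\Pi_E$ is only $O(1/\Omega)$.

Table I compares Eq. (16) with the published values. Five of the six rows agree to within $0.015$. The last does not, and since Eq. (16) has no error estimate at finite $\Omega$, we draw no conclusion from it.

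| $(\Omega,\Phi,\sigma)$ | FSP + FSR in [10] | Eq. (16) |
|---|---|---|
| $20,-1,0.01$ | $0.42$ | $0.421$ |
| $20,-2,0.01$ | $0.34$ | $0.345$ |
| $20,-1,0.15$ | $10^{-3}$ | $1.3\times10^{-3}$ |
| $15,-1,0.03$ | $0.32$ | $0.326$ |
| $15,-2,0.03$ | $0.17$ | $0.184$ |
| $15,-1,0.15$ | $0.06$ | $0.012$ |

*Table I. Total probabilities reported in [10] for $\eta=2$, and the leading term of Eq. (16), which does not contain $\eta$.*

## Conclusions

We extended the scattering description of the Quantum Big Bounce from a single delta potential to all transient non-positive potentials, and found that the bounce is controlled by the combination $\mathcal V|\dot a/a|/G\hbar$. When this is large, the bounce is exponentially suppressed. Unlike in the model of [12], making the interaction narrower or stronger cannot remove the suppression. When it is small, the delta potential produces a transition between orthogonal contracting and expanding states, with probability arbitrarily close to $1/2$. This establishes, with the optimal constant, the idea of [10] that delocalized states can bounce. The large probabilities reported there at high energy have a different origin, since they persist at zero coupling.

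Some limitations remain. For a general $W$, we have not proved that the regulated S-matrices converge to a unitary operator, only that all of them, and all their weak limits, obey Eq. (6). We do not claim that the closed-model constant is optimal. The proof also relies on the sign of the potential terms, so positive potentials and anisotropies are not covered.

## Appendix A: The regulated S-matrix

With the regulators (5), Eqs. (1) and (2) are equivalent to

$$
\partial_\phi\psi_\pm=\pm iB\psi_\pm\pm\frac i2\,W(\phi)\,B^{-1/2}FB^{-1/2}(\psi_++\psi_-). \tag{A1}
$$

The sum $\psi_++\psi_-$ is continuous across each delta. The operator $B^{-1/2}FB^{-1/2}$ is bounded and $W$ has a finite integral, so the Dyson series converges in norm. It defines a bounded invertible transfer matrix $M$ from $\phi_-$ to $\phi_+$, with blocks $M_{\pm\pm}$.

Conservation of the KG norm reads $M^*\sigma_3M=\sigma_3$, with $\sigma_3=\mathrm{diag}(1,-1)$. Invertibility then gives $M\sigma_3M^*=\sigma_3$. Hence $M_{--}^*M_{--}\ge1$ and $M_{--}M_{--}^*\ge1$, and likewise for $M_{++}$. Both diagonal blocks therefore have inverses of norm at most one.

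Define $\psi_{\rm in}=(\psi_+(\phi_-),\psi_-(\phi_+))$ and $\psi_{\rm out}=(\psi_+(\phi_+),\psi_-(\phi_-))$. Then $\psi_{\rm out}=S\psi_{\rm in}$, with

$$
S=\begin{pmatrix}M_{++}-M_{+-}M_{--}^{-1}M_{-+}&M_{+-}M_{--}^{-1}\\-M_{--}^{-1}M_{-+}&M_{--}^{-1}\end{pmatrix}. \tag{A2}
$$

This operator is isometric by KG conservation, and onto because $M_{++}$ is invertible. Its first column is $(\mathcal T,\mathcal R)$. Since $\|M_{--}^{-1}\|\le1$, strong convergence of uniformly bounded transfer matrices implies strong convergence of $S$.

## Appendix B: Proof of the universal bound

We use the monotone convergence theorem for forms [18]. It states that, if closed non-negative forms increase to a densely defined form, the limit is closed and the associated operators converge in the strong resolvent sense.

Replace the curvature term by $V=\kappa e^{4\alpha}/(1+\epsilon'e^{4\alpha})$. As $\epsilon'\downarrow0$ at fixed $m>0$, the theorem shows that $B^{-1/2}$ and $e^{\pm iB\phi}$ converge strongly. So do the Dyson series and $S$. It is therefore enough to treat this bounded $V$.

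*Complex translation.* For $z\in\mathbb C$ with $\theta=\mathrm{Im}\,z$ and $|\theta|<\pi/6$, let $V_z=V(\alpha+z)$ and $F_z=F(\alpha+z)$. These are bounded operators, analytic in $z$. For $\theta\ge0$, they satisfy $0\le\arg V_z\le4\theta$ and $\mathrm{Im}\,F_z\ge0$.

Put $H_{\rm f}=p^2+m^2$ and $H_z=H_{\rm f}+V_z$. For $\theta\ge0$, the numerical range of $H_z-m^2$ lies in the sector $0\le\arg\zeta\le4\theta<2\pi/3$. For $\theta<0$, it lies in the conjugate sector. Thus $\|(H_z+t)^{-1}\|\le2/(m^2+t)$ for $t\ge0$, and

$$
H_z^\beta-H_{\rm f}^\beta=\frac{\sin\pi\beta}\pi\int_0^\infty dt\;t^\beta\,(H_z+t)^{-1}V_z\,(H_{\rm f}+t)^{-1}
$$

is bounded and analytic for $0<\beta<1$. Equation (A1), with $B_z=H_z^{1/2}$ and $F_z$ in place of $B$ and $F$, therefore has a norm-analytic transfer matrix $M(z)$. Moreover, $B_z^{1/2}$ and its adjoint have the same domain, so $N=(B_z^*)^{-1/2}B_z^{1/2}$ extends to a bounded operator.

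*Decrease of the flux.* From now on $0\le\theta<\pi/6$. For finite-energy solutions of the translated equation, $J=\mathrm{Im}\langle\Psi,\partial_\phi\Psi\rangle$ satisfies

$$
\partial_\phi J=-\langle\Psi,(\mathrm{Im}\,V_z+W\,\mathrm{Im}\,F_z)\Psi\rangle\le0 .
$$

Write $N=X+iY$, with $X$ and $Y$ self-adjoint. Equation (2) gives

$$
J=\langle\psi_+,X\psi_+\rangle-\langle\psi_-,X\psi_-\rangle-2\,\mathrm{Im}\langle\psi_-,Y\psi_+\rangle. \tag{B1}
$$

By density, $J(\phi_+)\le J(\phi_-)$ for all square-integrable data. In the flat model $N=1$, so $\|\psi_{\rm out}\|\le\|\psi_{\rm in}\|$.

*Bounds on $N$.* For $f=B_z^{1/2}u$ with $u$ in the domain of $H_z$, we have $\langle f,Nf\rangle=\langle u,B_zu\rangle$. We bound the phase and the size of this number.

Let $Q$ be either $H_z$ or $e^{-4i\theta}H_z$, and let $u_t=(Q+t)^{-1}u$. The integral formula for the square root gives

$$
\mathrm{Im}\langle u,Q^{1/2}u\rangle=\frac1\pi\int_0^\infty dt\;t^{1/2}\,\mathrm{Im}\langle u_t,Qu_t\rangle .
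$$

This is non-negative for the first choice and non-positive for the second. Hence the phase $\chi$ of $\langle f,Nf\rangle$ lies in $[0,2\theta]$, and

$$
0\le Y\le\tan(2\theta)\,X\le\sqrt3\,X. \tag{B2}
$$

Next we use Theorem 1.1 of Kato [14]. If $Q$ is closed and maximal accretive and $0\le\beta<1/2$, then $Q^\beta$ and $Q^{*\beta}$ have the same domain, and

$$
\|(Q^\beta-Q^{*\beta})u\|\le\tan(\pi\beta/2)\,\|(Q^\beta+Q^{*\beta})u\| .
$$

Take $Q=e^{-2i\theta}H_z$ and $\beta=1/4$, and set $n_\pm=\frac12\|(Q^{1/4}\pm Q^{*1/4})u\|$. Then

$$
n_-\le(\sqrt2-1)\,n_+,\qquad n_+-n_-\le\|f\|\le n_++n_-,\qquad\mathrm{Re}\left(e^{-i\theta}\langle f,Nf\rangle\right)=n_+^2-n_-^2 .
$$

It follows that $\mathrm{Re}(e^{-i\theta}\langle f,Nf\rangle)/\|f\|^2$ lies between $\sqrt2-1$ and $\sqrt2+1$. To obtain $\langle f,Xf\rangle/\|f\|^2$, we multiply by $\cos\chi/\cos(\chi-\theta)$, which lies between $\cos2\theta/\cos\theta$ and $1/\cos\theta$. Since $\cos2\theta>1/2$, we conclude that

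$$
0<c_1\le X\le c_2,\qquad c_2/c_1\le2(\sqrt2+1)^2. \tag{B3}
$$

Let $I$ and $O$ be the norms of $\psi_{\rm in}$ and $\psi_{\rm out}$ in the scalar product defined by $X$. The decrease of $J$, Eqs. (B1) and (B2), and the Cauchy-Schwarz inequality give $O^2\le I^2+2\sqrt3\,IO$. Hence $O\le(2+\sqrt3)I$. With Eq. (B3), every solution of the translated equation obeys

$$
\|\psi_{\rm out}\|\le C\,\|\psi_{\rm in}\| , \tag{B4}
$$

with the constant $C$ stated in the main text.

*Analytic continuation.* Setting $\psi_+(\phi_-)=0$ in Eq. (B4) gives $\|M_{--}(z)f\|\ge\|f\|/C$. The set of $z$ with $0\le\theta<\pi/6$ at which $M_{--}(z)$ is invertible is therefore both open and closed in that strip. It contains the real axis, so it is the whole strip. Equation (A2) then defines an analytic $S(z)$ with $\|S(z)\|\le C$.

For real $z$, we have $S(z)=e^{izp}Se^{-izp}$. If $f$ and $h$ have compact support in $p$, the identity $\langle h,S(z)f\rangle=\langle e^{-i\bar zp}h,Se^{-izp}f\rangle$ extends to the strip by analyticity. Taking $z=i\theta$, renaming the vectors and letting $\theta\uparrow\pi/6$, we find

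$$
|\langle h,Sf\rangle|\le C\,\|e^{\pi p/6}h\|\,\|e^{-\pi p/6}f\| .
$$

This inequality passes to weak limits of $S$, including $\epsilon'\downarrow0$. It extends by truncation to every $f$ in the domain of $e^{-\pi p/6}$. Taking $f=(\psi,0)$ and the supremum over $h$ proves Eq. (6).

## Appendix C: The exponential potential

For $\kappa=0$ and $W=e^{\lambda\phi}$, put $x=6\alpha+\lambda\phi$. The solutions of Eq. (1) with positive frequency at large $\phi$ are

$$
\Psi_\nu=e^{i\nu(6\phi+\lambda\alpha)}\,H^{(1)}_{2i\nu}\!\left(\frac{2e^{x/2}}{\sqrt{\lambda^2-36}}\right),\qquad\nu>0 .
$$

The Hankel function is proportional to $e^{2\pi\nu}J_{2i\nu}-J_{-2i\nu}$. As $x\to-\infty$, the solution is therefore a combination of $e^{ip_1(\alpha+\phi)}$ and $e^{ip_2(\alpha-\phi)}$, with $p_1=(\lambda+6)\nu$ and $p_2=(\lambda-6)\nu$. The second coefficient is smaller in modulus by the factor $e^{-2\pi\nu}$.

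A packet $\int d\nu\,A(\nu)e^{ip_j(\alpha\pm\phi)}$ has KG norm $\pm4\pi\int d\nu\,\nu|A|^2$ for both values of $j$. The reflection probability is thus $e^{-4\pi\nu}=e^{-\pi(p_1-p_2)/3}$.

## Appendix D: S-matrix for the Dirac delta potential

Across the delta, Eq. (A1) gives $\mathcal T\psi=\psi+\mathcal R\psi$ and $\mathcal T\psi-\psi=iU\mathcal T\psi$. This is Eq. (8) with the regulated $U$. We now remove the regulators.

*Closed model.* Since $H\ge\kappa e^{4\alpha}$ and the square root is operator monotone, $L=e^\alpha H^{-1/4}$ extends to a bounded operator. The regulated $U$ equals $\frac g2L_m^*e^{-2\alpha}FL_m$, with $L_m=L[H/(H+m^2)]^{1/4}$. It converges strongly as $m\to0$. As $\epsilon\downarrow0$, the resulting forms increase to

$$
q(\psi)=\frac g2\,\|e^{2\alpha}L\psi\|^2 .
$$

If $A\in C_c^\infty(0,\infty)$, the decay of the Macdonald functions gives $e^{4\alpha}L\psi\in L^2$. Hence $q$ is densely defined, and these vectors lie in the domain of its operator $U$. Monotone convergence then gives the strong convergence of $\mathcal T$ and $\mathcal R$.

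By Eq. 6.576.4 of [19], the kernel of $U$ is

$$
U_{\omega',\omega}=\frac\eta{72}\,[4+(\omega'-\omega)^2][4+(\omega'+\omega)^2]\,\frac{\sqrt{\sinh(\pi\omega'/2)\sinh(\pi\omega/2)}}{\cosh(\pi\omega'/2)+\cosh(\pi\omega/2)} . \tag{D1}
$$

Reference [10] prints the prefactor as $2\eta/9$, but its defining integral evaluates to Eq. (D1).

*Flat model.* Put $k=p/6=-i\partial_y$ and $\mu=m/6$. As $\epsilon\downarrow0$ at fixed $m$, the forms increase to $q(\psi)=\|e^{y/2}(k^2+\mu^2)^{-1/4}\psi\|^2$. Define

$$
G(k)=\left[\frac{\Gamma(\mu-ik)}{\Gamma(\mu+1+ik)}\right]^{1/2},\qquad Z_\mu=(k^2+\mu^2)^{1/4}\,G(k).
$$

The function $G$ is analytic and has no zeros on the strip $0\le\mathrm{Im}\,k\le1/2$. By Stirling's formula it is bounded there, and $1/G$ grows at most polynomially. For real $k$, we have $|Z_\mu(k)|=1$ and $|G(k+i/2)|=1$.

By the Paley-Wiener theorem, $f$ and $e^{y/2}f$ are both square integrable exactly when $\hat f$ belongs to the Hardy space of the strip. In that case $e^{y/2}f$ has transform $\hat f(k+i/2)$, so

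$$
q(Z_\mu f)=\|G(k+i/2)\,e^{y/2}f\|^2=\|e^{y/2}f\|^2 .
$$

Conversely, suppose that $q(Z_\mu f)$ is finite. The function $e^{-tk^2}/G$ is bounded on the strip for $t>0$, which gives $\|e^{y/2}e^{-tk^2}f\|^2\le e^{t/2}q(Z_\mu f)$. Letting $t\downarrow0$ shows that $e^{y/2}f\in L^2$. The two forms thus have the same domain, and $U=Z_\mu e^yZ_\mu^*$.

As $m\to0$, $Z_\mu\to Z$ almost everywhere. Hence $\mathcal T$ and $\mathcal R$ converge strongly to the operators defined by Eqs. (8) and (9). Equation (10) follows from the beta integral

$$
\frac1{2\pi}\int dy\;e^{-i(x-i0)y}\,\frac{ie^y}{1-ie^y}=\frac{i\,e^{\pi x/2}}{2\sinh\pi(x-i0)} .
$$

For $k\ge p_1/6$ and $k'<0$, this kernel is, up to phases that factorize,

$$
\sum_{n\ge0}e^{-(2n+3/2)\pi(k-k')} .
$$

The $n$-th term is a rank-one operator of norm $e^{-(2n+3/2)\pi p_1/6}/[(4n+3)\pi]$. Since $P_B=2\|\Pi_E\mathcal R\psi\|^2$, Eq. (14) follows.

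*The supremum.* Let $(D_\ell f)(\alpha)=\ell^{-1/2}f(\alpha/\ell)$. These unitary operators commute with $\Pi_C$ and $\Pi_E$. We claim that, in the closed model,

$$
D_\ell^{-1}(\mathcal T+\mathcal R)D_\ell\to-\mathrm{sgn}\,\alpha\qquad\text{strongly as }\ell\to\infty. \tag{D2}
$$

In the flat model, the same limit is immediate for $Z^*(\mathcal T+\mathcal R)Z$, and $Z$ commutes with the projectors. Up to a phase, $\Pi_E\,\mathrm{sgn}\,\alpha\,\Pi_C$ has kernel $1/[\pi(p+|p'|)]$. Its norm is one, by Hilbert's integral inequality with its sharp constant [20]. Equation (13) therefore follows from Eq. (D2).

It suffices to prove Eq. (D2) for $\psi=D_\ell f$, with $f$ smooth, normalized and compactly supported on one side of the origin.

Suppose first that the support lies in $\alpha<0$. Then $\|B\psi\|^2=\langle\psi,H\psi\rangle\to0$. For any fixed $0<\omega_0\le1$, $\psi$ thus approaches its part $\psi_0$ with $\omega\le\omega_0$. On this range, Eq. (D1) gives $U_{\omega',\omega}\le c\sqrt{\omega'\omega}$, so

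$$
\|\mathcal R\psi_0\|^2\le\tfrac12\,q(\psi_0)\le c\,\omega_0^2 .
$$

Letting $\ell\to\infty$ and then $\omega_0\to0$ yields $\mathcal R\psi\to0$.

Suppose now that the support lies in $\alpha>0$. Write $V=\kappa e^{4\alpha}$, and let $V_0\to\infty$ be its minimum on the support of $\psi$. Define $\tilde\psi=\kappa^{1/4}L^*\psi=H^{-1/4}V^{1/4}\psi$. The resolvent identity gives

$$
\tilde\psi-\psi=-\frac1{\sqrt2\,\pi}\int_0^\infty dt\;t^{-1/4}\,(H+t)^{-1}p^2\,\frac{V^{1/4}}{V+t}\,\psi .
$$

We have $\|(H+t)^{-1}p\|\le t^{-1/2}$. On the support of $\psi$, both $V^{1/4}/(V+t)$ and its derivative are at most $3(V_0+t)^{-3/4}$ in modulus. Hence $\|\tilde\psi-\psi\|=O(V_0^{-1/2})$.

By Eq. (8), $\|\mathcal T\psi\|^2=\mathrm{Re}\langle\psi,\mathcal T\psi\rangle$ and $q(\mathcal T\psi)\le1/2$. Finally,

$$
|\langle\tilde\psi,\mathcal T\psi\rangle|=\kappa^{1/4}\,|\langle e^{-2\alpha}\psi,\,e^{2\alpha}L\mathcal T\psi\rangle|\le\kappa^{1/4}g^{-1/2}\,\|e^{-2\alpha}\psi\|\to0 .
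$$

Therefore $\mathcal T\psi\to0$. Since $\mathcal T-\mathcal R=1$, the two cases prove Eq. (D2).

## Appendix E: Transition probabilities for wave packets

For $\mathcal M=\mathcal T,\mathcal R$, the probabilities of [10] are $\mathcal P_B^{(\mathcal M)}=\langle\mathcal M\psi,E\,\mathcal M\psi\rangle$. Here $E$ is the integral of the projectors on the packets (4) over $\Omega'>0$ and $\Phi'>0$. It is normalized so that the integral over all $\Phi'$ is the identity. Thus $0\le E\le1$, and the Gaussian integral in $\log\Omega'$ gives

$$
E_{\omega',\omega}=e^{-\log^2(\omega'/\omega)/4\sigma^2}\,\frac1{2\pi}\int_0^\infty d\Phi'\,e^{-i(\omega'-\omega)\Phi'} .
$$

Set $\omega=\Omega+\xi$, extend all states and operators by zero to $\xi<-\Omega$, and let $s=i\partial_\xi$. As $\Omega\to\infty$ with $\sigma=w/\Omega$, we have three limits.

(i) Up to a phase, the incoming packet converges in norm to $\psi_\infty=(\pi w^2)^{-1/4}e^{-\xi^2/2w^2-i\xi\Phi}$. Its density in $s$ is $(w/\sqrt\pi)\,e^{-w^2(s-\Phi)^2}$.

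(ii) The first factor of $E_{\omega',\omega}$ converges to $e^{-(\xi'-\xi)^2/4w^2}$, together with its derivatives, on compact sets. Hence $E$ converges weakly to $\frac12\mathrm{erfc}(-ws)$.

(iii) Let $\tilde U=U/(\frac89\eta\Omega^2)$, which does not depend on $\eta$. The last fraction in Eq. (D1) is at most $e^{-\pi|\xi'-\xi|/4}$. By dominated convergence, $\tilde U$ converges on $C_c^\infty$ to the convolution with

$$
\frac{4+(\xi'-\xi)^2}{32\cosh[\pi(\xi'-\xi)/4]} .
$$

The Fourier transform of this kernel is $\frac18(4-\partial_s^2)\,\mathrm{sech}\,2s=\mathrm{sech}^32s$. Convergence on a core of the limit implies strong resolvent convergence [21].

The functions $x\mapsto(1-icx)^{-1}$, with $c\ge0$, are uniformly bounded and equicontinuous on compact subsets of $(0,\infty)$. The operator $\mathrm{sech}^32s$ is positive and has no kernel. It follows from (i) and (iii) that $\mathcal T\psi-[1-i\gamma(s)]^{-1}\psi_\infty\to0$ in norm, uniformly in $\eta$, and similarly for $\mathcal R=\mathcal T-1$. The vectors $[1-ic\,\mathrm{sech}^32s]^{-1}\psi_\infty$ form a precompact set, on which the weak convergence (ii) is uniform. This proves Eq. (15).

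The integral of $\rho$ is the probability that a Gaussian variable of mean $\Phi$ and variance $1/w^2$ is positive. This gives Eq. (16).

It remains to estimate the transition between the orthogonal sectors. For $|p|<\omega$, the Mellin transform of the Macdonald function [19] gives

$$
|\hat e_\omega(p)|^2=\frac{\omega\sinh(\pi\omega/2)}{4\pi(\omega^2-p^2)\,[\cosh(\pi\omega/2)-\cosh(\pi p/2)]} .
$$

This is $O(1/\Omega)$ for $\omega\ge\Omega/2$ and $|p|\le\Omega/4$. The part of the packet with $\omega<\Omega/2$ has exponentially small norm, and $\int|A|\,d\omega$ stays bounded. The remaining part therefore has $|\hat\psi(p)|^2=O(1/\Omega)$ on $|p|\le\Omega/4$. Applying Eq. (6) to $\Pi_C\psi$, we obtain

$$
\|\Pi_E\mathcal T\Pi_C\psi\|^2+\|\Pi_E\mathcal R\Pi_C\psi\|^2=O(1/\Omega),
$$

uniformly in the potential.
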